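\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\title[Galois groups of $A$-hypergeometric systems]
{Differential Galois groups of $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a homogeneous integer matrix $A$ whose principal determinant has a simple factor. This includes every $A$ whose toric variety is smooth or is not dual defective.

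For every non-resonant parameter, we show that the identity component of the differential Galois group of the $A$-hypergeometric system either is abelian or has as derived group a power of $SL$, $Sp$ or $SO$. The type and the exponent are computed from the symmetries of an explicit arrangement of subtori. This extends a theorem of Beukers and Heckman to any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Fix a homogeneous $d\times n$ integer matrix $A$ and a non-resonant parameter $\beta\in\C^d$. The $A$-hypergeometric system $H_A(\beta)$ is then irreducible of rank $N=\vol(A)$. Its differential Galois group $G\subseteq GL_N(\C)$ governs the algebraic relations among its solutions and their derivatives. We study the semisimple group $S=[G^0,G^0]$, where $G^0$ is the identity component.

The answer is expressed on the coset
$$
X_\beta=\{\,s\in\C^n/\Z^n : As\equiv\beta \bmod \Z^d\,\}.
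$$
Each equation $s_j=0$ defines a divisor on $X_\beta$ with a normal direction, and $Z_\rho$ denotes the sum of those having direction $\rho$. For the function ${}_NF_{N-1}$ there are two directions, and the two divisors record the local exponents at $0$ and $\infty$.

Assume that $A$ is not a pyramid and that the principal $A$-determinant has a simple factor. Such a factor exists if the projective toric variety of $A$ is not dual defective, or if it has a smooth torus-fixed point. Our results are the following three.
\begin{enumerate}
\item Let $G^0$ be non-abelian. Then $S$ is irreducible if and only if no nonzero translation of $X_\beta$ preserves all the $Z_\rho$. In that case $S$ is $Sp_N$ or $SO_N$ if a map $s\mapsto\gamma-s$ preserves all the $Z_\rho$, and $S=SL_N$ if none does. In the reducible case $S$ is a power of the group of an explicit smaller system (Theorem \ref{thm:main}).
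\item If $A$ is not dual defective, $N>4$, and no such translation exists, then $G^0$ is non-abelian unless $\beta$ satisfies one linear congruence (Proposition \ref{prop:nonabelian}).
\item Let $N\neq1,2,4,8$. For several parameters whose groups $S$ are irreducible, the group of the direct sum is the full product, unless a map $s\mapsto\gamma\pm s$ identifies two of the arrangements (Theorem \ref{thm:sums}).
\end{enumerate}

The systems $H_A(\beta)$ were introduced by Gel'fand, Kapranov and Zelevinsky \cite{GKZ89,GKZ90}. Saito classified them up to isomorphism \cite{Sa01}, matched this classification with that of the graded simple modules over the ring of differential operators on the toric variety \cite{Sa05}, and characterized irreducibility \cite{Sa11}. Isomorphisms account for linear relations between systems; the present paper takes up the algebraic ones.

In one variable the Galois groups were determined by Beukers and Heckman \cite{BH}, and by Katz \cite{Ka}, who included the confluent case. In several variables, Beukers \cite{Be} characterized finite monodromy for normal $A$, and Bod \cite{Bo} listed the finite cases for planar configurations. To our knowledge, the infinite groups had been studied only for particular families, for instance by Sasaki \cite{Sas} for Appell's functions and by Goto and Koike \cite{GK} for Lauricella's $F_C$.

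We take from \cite{BH,Ka} the use of a pseudo-reflection and the use of Euler characteristics to analyze induced representations. From Loeser and Sabbah \cite{LS} we take the description of hypergeometric modules by products of Gamma functions. The new difficulty is that the singular locus has many components. The system could a priori be induced from a covering, or be self-dual up to a twist, that ramifies along the discriminants of faces. We prove that neither happens at the first step: the twist is a monomial, and a primitive covering is a Kummer covering.

Some cases remain untreated. They are confluent systems, dual defective matrices whose principal determinant has no simple factor, and the question of when $G^0$ is abelian outside the range of (2).

The paper is organized as follows. Section 2 collects known facts and bounds the local monodromy. Section 3 classifies the systems up to monomial twists. Section 4 contains the group theory, and Section 5 the primitivity theorem. The Galois groups are determined in Section 6, and Section 7 gives examples.

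\section{$A$-hypergeometric systems}

This section fixes notation, quotes the results we rely on, and proves one inequality.

The columns $a_1,\dots,a_n$ of $A$ are assumed to be distinct, to generate $\Z^d$, and to satisfy $h(a_j)=1$ for some linear form $h$. Put $\partial_j=\partial/\partial x_j$ and $\theta_j=x_j\partial_j$. The module $H_A(\beta)$ is the quotient of the $n$-th Weyl algebra by the left ideal generated by the entries of $A\theta-\beta$ and by all $\partial^u-\partial^v$ with $Au=Av$.

For a face $\tau$ of the cone $\R_{\geq0}A$, write $A_\tau=A\cap\tau$. For a facet $\sigma$, let $F_\sigma$ be the primitive integral linear form that vanishes on $\sigma$ and is nonnegative on $A$. The parameter $\beta$ is \emph{non-resonant} if $F_\sigma(\beta)\notin\Z$ for every facet $\sigma$.

We call $A$ a \emph{join} if its columns split into two nonempty sets whose linear spans meet in $0$, and a \emph{pyramid} if one of these sets can be taken to be a single column. The volume $\vol(A_\tau)$ is normalized with respect to the lattice $\Z A_\tau$, and $N=\vol(A)$.

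\subsection{Discriminants}

Let $T=(\C^*)^d$. For a nonzero face $\tau$, consider the closure of the set of $x$ for which $\sum_{a_j\in\tau}x_jt^{a_j}$ has a critical point in $T$. If it is a hypersurface, we denote its irreducible equation by $\Delta_\tau$; otherwise $\Delta_\tau=1$. The conormal covectors of such a hypersurface are dense in the orbit
$$
O_\tau=\{(t^{a_j})_{a_j\in\tau}:t\in T\}.
$$
In particular $\Delta_\tau$ involves exactly the variables $x_j$ with $a_j\in\tau$.

If $\tau$ is a ray, then $\Delta_\tau$ is a variable. Let $\cF$ be the set of the other faces with $\Delta_\tau\neq1$. The columns in such a face are linearly dependent, so $\vol(A_\tau)\geq2$. We write $\Delta_A$ for the discriminant of the whole cone, and call $A$ \emph{non-defective} if $\Delta_A\neq1$.

By \cite[Chapter 10, Theorems 1.2 and 1.4]{GKZ94}, the principal $A$-determinant satisfies
\begin{equation}\label{eq:EA}
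E_A=\prod_\tau\Delta_\tau^{m_\tau},\qquad \deg_{x_j}E_A=N\quad(j=1,\dots,n).
\end{equation}
Here $m_\tau=[\Z^d\cap\R\tau:\Z A_\tau]\,u_\tau$. To define $u_\tau$, project to $\R^d/\R\tau$ and remove from the image of the cone the convex hull of the nonzero images of elements of $\Z_{\geq0}A$; then $u_\tau$ is the normalized volume of what remains. The multiplicity is $1$ for the whole cone, and for a ray at which the projective toric variety is smooth.

\subsection{The local system}

Put $U=\{x\in(\C^*)^n:E_A(x)\neq0\}$, and let $V_\beta$ be the local system of solutions on $U$. We use the same symbol for the monodromy representation, and denote its image by $\Gamma$. When $\Delta_\tau\neq1$, let $g_\tau\in\Gamma$ be the image of a meridian of $\{\Delta_\tau=0\}$. It is defined up to conjugacy.

\begin{theorem}[\cite{Ad,GKZ89,Ho,Sa01,Sa11,SW08,SW09}]\label{thm:known}
Let $\beta$ be non-resonant.
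\begin{enumerate}
\item $H_A(\beta)$ is a simple regular holonomic module of rank $N$, and its isomorphism class depends only on $\beta$ modulo $\Z^d$.
\item $H_A(\beta)$ is the direct image, under $T\times\C^n\to\C^n$, of the rank one connection generated by $t^{-\beta}\exp(\sum_jx_jt^{a_j})$.
\item The divisorial part of its singular locus is $\{E_A=0\}$. The conormal variety of $\{\Delta_\tau=0\}$ has multiplicity $m_\tau$ in the characteristic cycle.
\end{enumerate}
\end{theorem}

All parameters below are non-resonant unless stated otherwise. By regularity, the Galois group $G$ is the Zariski closure of $\Gamma$. By simplicity, $H_A(\beta)$ is the minimal extension of its restriction to $U$, so (3) gives
\begin{equation}\label{eq:drop}
\rank(g_\tau-1)=m_\tau.
\end{equation}
By (1) and (2), the Fourier transform of $H_A(\beta)$ is the minimal extension of a Kummer connection on $T$. Duality commutes with minimal extension, and with the Fourier transform up to $x\mapsto-x$. This last map is part of the scaling action, and therefore
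\begin{equation}\label{eq:dual}
V_\beta^*\simeq V_{-\beta}.
\end{equation}

\begin{lemma}\label{lem:half}
If $A$ is not a join and $\tau\in\cF$ is a proper face, then $m_\tau<N/2$.
\end{lemma}

\begin{proof}
Let $e=\dim\tau$. Since $A$ is not a join, the columns outside $\tau$ span a space of dimension greater than $d-e$. Hence some maximal simplex $\sigma_0$ with vertices in $A$ has fewer than $e$ vertices in $\tau$. Extend it to a triangulation of the convex hull of $A$ by placing the other columns.

Let $\eta$ be a simplex of the triangulation with $e$ vertices, all in $\tau$. As $\sigma$ runs through the maximal simplices containing $\eta$, the images of $\sigma\setminus\eta$ in $\R^d/\R\tau$ generate cones that cover the image of $\R_{\geq0}A$. The simplices spanned by these images and the origin therefore cover the region defining $u_\tau$. So the total volume of these $\sigma$ is at least $u_\tau$ times the volume of $\eta$ in $\Z^d\cap\R\tau$.

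Summing over $\eta$ accounts for a volume of at least $m_\tau\vol(A_\tau)\geq2m_\tau$, and $\sigma_0$ has not been counted.
\end{proof}

For $\gamma\in\C^n/\Z^n$, we denote by $x^\gamma$ the rank one local system spanned by that monomial.

\begin{corollary}\label{cor:character}
Suppose that $A$ is not a join and $N\geq3$. If $V_\beta\otimes\chi\simeq V_{\beta'}$ for a character $\chi$ of $\pi_1(U)$, then $\chi=x^\gamma$ for some $\gamma$.
\end{corollary}

\begin{proof}
Let $\tau\in\cF$. Then $m_\tau<N/2$, by Lemma \ref{lem:half} or because $m_\tau=1$. By \eqref{eq:drop}, the meridian of $\{\Delta_\tau=0\}$ has a fixed space of dimension greater than $N/2$ on both $V_\beta$ and $V_{\beta'}$. Hence $\chi$ is trivial on this meridian. Thus $\chi$ factors through $\pi_1((\C^*)^n)$.
\end{proof}

\section{Classification up to monomial twists}

Here we decide when $V_\beta\otimes x^\gamma\simeq V_{\beta'}$, and we reduce a system with a nontrivial self-twist to a smaller one. In this section $A$ is not a pyramid. Repeated columns are allowed: the solutions then depend only on the sums of the corresponding variables, so that Theorem \ref{thm:known} (1) persists.

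\subsection{The arrangement}

Let $L=\{\ell\in\Z^n:A\ell=0\}$, and let $b_j$ be the linear form $\ell\mapsto\ell_j$ on $L$. These \emph{Gale vectors} are nonzero, generate the dual lattice $L^*$, and have sum zero. Put $P_\beta=\{s\in\C^n:As=\beta\}$, so that $X_\beta=P_\beta/L$. For each ray $\rho$ in $L^*\otimes\R$, define a divisor on $X_\beta$, or an $L$-periodic divisor on $P_\beta$, by
$$
Z_\rho(\beta)=\sum_{b_j\in\rho}\{\,s_j\in\Z\,\}.
$$
We call the family $Z(\beta)=(Z_\rho(\beta))_\rho$ the \emph{arrangement}. A map is said to carry $Z(\beta)$ to $Z(\beta')$ if it carries $Z_\rho(\beta)$ to $Z_\rho(\beta')$, with multiplicities, for each $\rho$.

Let $K(\beta)$ be the group of translations of $X_\beta$ preserving $Z(\beta)$. It is finite, since the $b_j$ span. We call $Z(\beta)$ \emph{symmetric} if it is preserved by a map $s\mapsto\gamma-s$.

\begin{lemma}\label{lem:resonance}
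A parameter $\beta$ is resonant if and only if there are positively dependent rays $\rho_1,\dots,\rho_r$ such that the divisors $Z_{\rho_i}(\beta)$ have a common point.
\end{lemma}

\begin{proof}
If $F_\sigma(\beta)\in\Z$, then $\beta\in\Z^d+\C\sigma$. So some $s\in P_\beta$ has $s_j\in\Z$ for all $a_j\notin\sigma$, and $\sum_jF_\sigma(a_j)b_j=0$ is a positive dependence among the corresponding $b_j$.

Conversely, let $s_j\in\Z$ for $j\in J$, where the $b_j$ $(j\in J)$ are positively dependent. The dependence comes from a linear form that is nonnegative on $A$ and vanishes exactly on the columns with $j\notin J$. These columns therefore lie in a facet $\sigma$, and $F_\sigma(\beta)=\sum_js_jF_\sigma(a_j)\in\Z$.
\end{proof}

In particular, for non-resonant $\beta$ the divisors $Z_\rho(\beta)$ and $Z_{-\rho}(\beta)$ are disjoint.

\subsection{Gamma products}

The restriction of $H_A(\beta)$ to $(\C^*)^n$ is a direct sum of joint eigenspaces of $A\theta$, which are permuted transitively by the monomials. It is therefore determined by the eigenspace $\cN_\beta$ of eigenvalue $\beta$. This is a simple module over $\C[P_\beta]\rtimes L$, where $s_j$ acts as $\theta_j$ and $\ell$ as $x^\ell$.

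After a choice of origin $s^0\in P_\beta$, that ring is the ring of differential operators on the torus $\Spec\C[L]$. Moreover $V_\beta$ is $x^{s^0}$ times the pull-back of the local system of solutions of $\cN_\beta$. The two monodromy groups thus agree up to scalars.

Put $\Phi(s)=\prod_j\Gamma(s_j+1)^{-1}$; in such products $\Gamma$ is the Gamma function. Let $\ell\in L$ act on functions by $\phi(s)\mapsto\phi(s-\ell)$. Then $\C(P_\beta)\Phi$ is a module over $\C[P_\beta]\rtimes L$. Any two of its nonzero submodules intersect, since it has dimension one over $\C(P_\beta)$.

\begin{lemma}\label{lem:gamma}
$\cN_\beta$ is isomorphic to the unique simple submodule of $\C(P_\beta)\Phi$.
\end{lemma}

\begin{proof}
The differential operators on $(\C^*)^n$ act on meromorphic functions on $\bigsqcup_{a\in\Z^d}P_{\beta+a}$, with $\theta_j$ acting as $s_j$ and $x_j$ as a shift. The operator $\partial_j$ sends $\phi(s)$ to $(s_j+1)\phi(s+e_j)$. Hence $\partial^u$ sends $\Phi|_{P_\beta}$ to $\Phi|_{P_{\beta-Au}}$, and $\Phi|_{P_\beta}$ is a nonzero solution of the system. By simplicity, $\cN_\beta$ embeds in $\C(P_\beta)\Phi$.
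\end{proof}

\begin{proposition}\label{prop:twist}
$V_\beta\otimes x^\gamma\simeq V_{\beta'}$ if and only if the translation by $\gamma$ maps $X_\beta$ to $X_{\beta'}$ and carries $Z(\beta)$ to $Z(\beta')$.
\end{proposition}

\begin{proof}
Both conditions imply $\beta+A\gamma\equiv\beta'$ modulo $\Z^d$; for the first, use the action of $T$. Choose a representative $\gamma$ with $\beta+A\gamma=\beta'$. By the Riemann--Hilbert correspondence and Lemma \ref{lem:gamma}, the local systems are isomorphic if and only if
$$
\C(P_\beta)\Phi(s)\simeq\C(P_\beta)\Phi(s+\gamma).
$$
This means that $\Phi(s+\gamma)/\Phi(s)$ is a rational function times an $L$-periodic function.

Suppose that the arrangements correspond. For each ray $\rho$, use Gauss's multiplication formula to write the factors with $b_j\in\rho$ as Gamma functions whose arguments have primitive linear part. The exponential factors that appear depend only on the $b_j$, up to constants. The arguments for $\Phi(s)$ and $\Phi(s+\gamma)$ agree modulo $\Z$. Hence the quotient is rational.

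Conversely, let $\Pi\subset P_\beta$ be a hyperplane with primitive normal $b\in\rho$, and take $\ell\in L$ with $b(\ell)=1$. The order of $\Phi$ along $\Pi+k\ell$ equals the multiplicity of $\Pi$ in $Z_\rho$ for $k\ll0$, and its multiplicity in $Z_{-\rho}$ for $k\gg0$. The difference of these two orders does not change when $\Phi$ is multiplied by a rational or a periodic function. So the translation matches the divisors $Z_\rho-Z_{-\rho}$ for the two parameters. By Lemma \ref{lem:resonance} it matches the divisors $Z_\rho$.
\end{proof}

\subsection{Kummer reduction}

Write $K(\beta)=L^+/L$ with $L^+\subset L\otimes\Q$. List the components of all the $Z_\rho(\beta)$ modulo $L^+$, with their multiplicities, as
$$
\{s'_1\in\Z\},\ \dots,\ \{s'_{n'}\in\Z\}.
$$
Here $s'_i$ is an affine function on $P_\beta$, whose linear part $b'_i$ is the primitive vector of $(L^+)^*$ on the corresponding ray.

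Any translation on which all the $b'_i$ are integral preserves $Z(\beta)$. Therefore the $b'_i$ generate $(L^+)^*$, and they embed $L^+$ in $\Z^{n'}$ as a saturated sublattice. Let $A'$ be a matrix of the projection $\Z^{n'}\to\Z^{n'}/L^+$. The vector $\beta'=A's'$ is constant on $P_\beta$.

\begin{proposition}\label{prop:kummer}
The matrix $A'$ is homogeneous and $\beta'$ is non-resonant. The module $\cN_\beta$ is the direct image of a translate of the module $\cN_{\beta'}$ of $A'$, under the isogeny $\Spec\C[L^+]\to\Spec\C[L]$.
\end{proposition}

\begin{proof}
Let $\ell\in L$ be positive on $\rho$. Both $\sum_{b_j\in\rho}b_j(\ell)$ and $\sum_{b'_i\in\rho}b'_i(\ell)$ count the hyperplanes of $Z_\rho$ modulo $\Z\ell$. Hence $\sum_ib'_i=\sum_jb_j=0$, and $A'$ is homogeneous. The two pairs define the same divisors on $P_\beta\simeq P_{\beta'}$, so $\beta'$ is non-resonant by Lemma \ref{lem:resonance}.

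By Gauss's formula, $\Phi$ is the product of $\prod_i\Gamma(s'_i+1)^{-1}$, a rational function, and the exponential of an affine function. The exponential amounts to a translation of the torus. So $\C(P_\beta)\Phi$ contains a translate of $\cN_{\beta'}$. Viewed over $\C[P_\beta]\rtimes L$, this translate is a direct image under a finite \'etale map, and so is semisimple. Any two of its nonzero submodules intersect, so it is simple. By Lemma \ref{lem:gamma} it equals $\cN_\beta$.
\end{proof}

Now delete the repetitions among the columns of $A'$. Then delete any column lying outside the span of the others, together with its component of $\beta'$. These steps change the monodromy group only by scalars. We call the result the \emph{reduced pair} of $(A,\beta)$. Its rank is $N/|K(\beta)|$.

\section{Pseudo-reflections}

This section describes the irreducible groups that contain a \emph{pseudo-reflection}, that is, an element $r$ with $\rank(r-1)=1$. By \eqref{eq:drop}, the group $\Gamma$ contains one whenever $E_A$ has a simple factor.

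\begin{lemma}\label{lem:tensor}
If $\dim W_1,\dim W_2\geq2$, then no element $r_1\otimes r_2$ is a pseudo-reflection of $W_1\otimes W_2$.
\end{lemma}

\begin{proof}
A fixed hyperplane meets $w\otimes W_2$ nontrivially for every nonzero $w\in W_1$. So every such $w$ is an eigenvector of $r_1$, and $r_1$ is a scalar. The same holds for $r_2$.
\end{proof}

\begin{corollary}\label{cor:join}
If $A$ is not a pyramid and $\C^*G$ contains a pseudo-reflection, then $A$ is not a join.
\end{corollary}

\begin{proof}
For a join, $V_\beta$ is the external tensor product of two systems. By Lemma \ref{lem:tensor} one of them has volume $1$. Its columns are then linearly independent, and $A$ is a pyramid.
\end{proof}

The next theorem is due to Kazhdan--Margulis, Gabber, and Beukers--Heckman.

\begin{theorem}[{\cite[Theorem 1.5]{Ka}}]\label{thm:KM}
A connected semisimple irreducible subgroup of $GL(W)$ normalized by a pseudo-reflection $r$ is $SL(W)$, $Sp(W)$ or $SO(W)$. If it is not $SL(W)$, then $\det r=1$ in the symplectic case and $\det r=-1$ in the orthogonal case.
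\end{theorem}

\begin{proposition}\label{prop:structure}
Let $G\subseteq GL(V)$ be a closed irreducible subgroup containing a pseudo-reflection, and suppose that $S=[G^0,G^0]\neq1$. Then
$$
V=V_1\oplus\dots\oplus V_k,\qquad S=S_1\times\dots\times S_k,
$$
where $G$ permutes the $V_i$ transitively, $\dim V_i\geq2$, and $S_i$ is $SL(V_i)$, $Sp(V_i)$ or $SO(V_i)$.
\end{proposition}

\begin{proof}
The group $G$ is reductive. Let the $V_i$ be the isotypic components of $S$. They are permuted transitively, so each is nontrivial and has dimension at least $2$. A pseudo-reflection $r$ therefore preserves each of them, and is the identity on all but one, say $V_1$.

On $V_1$, the element $r$ respects the factorization into an irreducible $S$-module and a multiplicity space. By Lemma \ref{lem:tensor} the multiplicity is $1$. By Theorem \ref{thm:KM}, the image $S_1$ of $S$ in $GL(V_1)$ is one of the three groups.

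The connected normal subgroup $[r,S]$ of $S$ acts trivially on $V_i$ for $i\neq1$. It acts nontrivially on $V_1$, by Schur's lemma. Hence it equals $S_1$ if $S_1$ is almost simple. The same holds if $S_1=SO_4$, because $r$ interchanges the two factors of $SO_4$ by Lemma \ref{lem:tensor}. Conjugation gives the other factors $S_i$.
\end{proof}

For non-defective $A$, let $g_A$ be the pseudo-reflection attached to $\Delta_A$. Its determinant is given by the classical Picard--Lefschetz computation:
\begin{equation}\label{eq:det}
\det g_A=(-1)^{d-1}e^{2\pi i\,h(\beta)}.
\end{equation}
Indeed, we may take $h$ as the first coordinate and shift $\beta$ so that $\operatorname{Re}h(\beta)\gg0$. Let $f=\sum_jx_jt^{a_j}$, with $t_1=1$. Near a general point of $\{\Delta_A=0\}$, the function $f$ has a Morse critical point whose critical value is $\Delta_A$ times a unit. The integral of $f^{h(\beta)}t^{-\beta}\,dt/t$ over the vanishing $(d-1)$-ball is a solution, equal to $\Delta_A^{h(\beta)+(d-1)/2}$ times a unit. This proves \eqref{eq:det} when the exponent is not an integer, and the general case follows by continuity in $\beta$.

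\section{Primitivity}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:primitive}
Suppose that $A$ is not a join. Let $V_\beta=\bigoplus_{\omega\in\Omega}W_\omega$, with $|\Omega|\geq2$, be a decomposition into nonzero subspaces that $\Gamma$ permutes primitively. Assume one of the following:
\begin{enumerate}
\item[(a)] $\C^*G$ contains a pseudo-reflection, and $S\neq1$;
\item[(b)] $A$ is non-defective, and $g_A$ preserves every $W_\omega$.
\end{enumerate}
Then $K(\beta)\neq0$.
\end{theorem}

We keep these hypotheses throughout the section. The action on $\Omega$ defines a connected finite covering of $U$, and $V_\beta$ is the direct image of a local system $W$ on it.

In case (a), each $W_\omega$ is stable under the connected group $S$, so it is a sum of some of the $V_i$ of Proposition \ref{prop:structure}. In particular $\dim W_\omega\geq2$. Thus in both cases $g_A$, when it is defined, acts trivially on $\Omega$.

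\subsection{Coordinate lines}

Let $l_j\subset\C^n$ be a general line parallel to the $x_j$-axis, and let $\Gamma_j$ be the image of $\pi_1(l_j\cap U)$ in $\Gamma$. The projection along $x_j$ is a fibration over a Zariski open set, so $\Gamma_j$ is normal in $\Gamma$. It contains a meridian of every component of $\C^n\setminus U$ whose equation involves $x_j$. Let $g_j^\infty\in\Gamma_j$ be the monodromy around $x_j=\infty$.

\begin{lemma}\label{lem:line}
Either $\Gamma_j$ acts trivially on $\Omega$, or $g_j^\infty$ acts on $\Omega$ as a single cycle.
\end{lemma}

\begin{proof}
A normal subgroup of a primitive permutation group is trivial or transitive. Suppose that $\Gamma_j$ is transitive. Then the normalization $Y$ of $l_j$ in the covering is a connected smooth affine curve.

Extend $V_\beta$ to $l_j$, and $W$ to $Y$, by the ordinary direct image of sheaves. The first extension is the direct image of the second, so they have the same Euler characteristic. By \eqref{eq:EA} and \eqref{eq:drop}, the first has Euler characteristic
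$$
N-\sum_\tau m_\tau\deg_{x_j}\Delta_\tau=0.
$$
If $g_y$ denotes the local monodromy of $W$ at $y\in Y$, we obtain
$$
\chi(Y)\cdot\rank W=\sum_{y\in Y}\rank(g_y-1).
$$
Hence either $Y\simeq\C$, or $Y\simeq\C^*$ and all the $g_y$ are trivial. In the first case $Y$ has a single point at infinity, which is the assertion.

We exclude the second case. Under (b), the line $l_j$ meets $\{\Delta_A=0\}$, and $g_A\neq1$ acts trivially on $\Omega$. So some $g_y$ is nontrivial.

Under (a), note that $W|_Y$ would have cyclic monodromy. Then the Zariski closure $G_j$ of $\Gamma_j$ would have an abelian subgroup of finite index. Since $G_j$ is normal in $G$ and $S$ is semisimple, $G_j\cap S$ is finite. It contains the connected group $[G_j,S]$, so $G_j$ centralizes $S$. Then $G_j$ preserves each $V_i$ and acts trivially on $\Omega$, a contradiction.
\end{proof}

\subsection{A partial Fourier transform}

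\begin{lemma}\label{lem:fourier}
Let $\tau\in\cF$ be a proper face. Suppose that $\Gamma_j$ acts trivially on $\Omega$ whenever $a_j\notin\tau$. Then $g_\tau$ acts trivially on $\Omega$.
\end{lemma}

\begin{proof}
Let $I=\{i:a_i\in\tau\}$, and let $J$ be its complement. By assumption the covering is unramified along every component whose equation involves some $x_j$ with $j\in J$. It therefore extends to $B\times\C^J$ for a Zariski open affine set $B\subseteq\C^I$, and is pulled back from a connected finite \'etale covering $\widetilde B\to B$. We must show that $\widetilde B$ is unramified along $\{\Delta_\tau=0\}$.

Let $M$ be the restriction of $H_A(\beta)$ to $B\times\C^J$. Minimal extension commutes with finite \'etale direct images, so $M$ is the direct image of a $D$-module on $\widetilde B\times\C^J$. Hence $\cO(\widetilde B)$ acts on $M$. This action commutes with the $\partial_j$ $(j\in J)$ and satisfies the Leibniz rule with respect to the $\partial_i$ $(i\in I)$. It passes to the cohomology of the Koszul complex of the operators $\partial_j-1$ $(j\in J)$ on $M$.

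This Koszul complex computes the integral of $M\otimes\exp(-\sum_{j\in J}x_j)$ along $\C^J$. Apply Theorem \ref{thm:known} (2) and integrate first over $\C^J$. The result is, up to a shift, the direct image of $t^{-\beta}\exp(\sum_{i\in I}x_it^{a_i})$ along the group
$$
T_J=\{\,t\in T:t^{a_j}=1\ (j\in J)\,\}.
$$
Let $Q$ be the top cohomology of this direct image, a holonomic module on $\C^I$. Then $\cO(\widetilde B)$ acts on $Q|_B$. The module $Q$ is generated over $\C[x_I]$ by the classes of the characters $t^v$ of $T_J$, and $\partial_it^v=t^{v+a_i}$.

On each component of $T_J$, the exponents $a_i$ $(i\in I)$ generate the character lattice. The top twisted de Rham cohomology of a general Laurent polynomial has dimension equal to the normalized volume of the convex hull of its exponents and the origin \cite{AS}. So $Q$ has positive generic rank. (This is clear if $T_J$ is finite.)

Since $A$ is not a join, there is $u\in\Z^I$ with $0\neq Au\in\sum_{j\in J}\Z a_j$. Write $u=u_+-u_-$ with $u_\pm\geq0$. The operator $\partial^{u_+}-\partial^{u_-}$ annihilates every $t^v$, so its principal symbol vanishes on the characteristic variety of $Q$. That symbol is either a monomial or $\xi^{u_+}-\xi^{u_-}$. As $Au\neq0$, it does not vanish identically on $O_\tau$.

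Consequently the conormal variety of $\{\Delta_\tau=0\}$ is not in the characteristic variety of $Q$. So $Q$ is a nonzero vector bundle with connection near a general point of that hypersurface. After shrinking $B$, the action of $\cO(\widetilde B)$ embeds it, as a connection, in the endomorphism bundle of $Q|_B$. Its local monodromy around $\{\Delta_\tau=0\}$ is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
Let $\cF'$ be the set of $\tau\in\cF$ for which $g_\tau$ acts nontrivially on $\Omega$. The covering extends to the complement of the zero set of
$$
\Delta=x_1\cdots x_n\prod_{\tau\in\cF'}\Delta_\tau.
$$
Suppose that $\cF'\neq\emptyset$, and choose a maximal $\tau\in\cF'$. It is a proper face, since $g_A$ acts trivially on $\Omega$. By Lemmas \ref{lem:line} and \ref{lem:fourier}, there is $j$ with $a_j\notin\tau$ such that $g_j^\infty$ acts as a single cycle.

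By maximality, each irreducible factor of $\Delta/\Delta_\tau$ omits some variable of $\Delta_\tau$. Hence $\Delta_\tau$ does not divide the leading coefficient of $\Delta/\Delta_\tau$ in $x_j$. Near a general point of $\{\Delta_\tau=0,\ x_j=\infty\}$, the branch locus is thus contained in the union of these two transversal hypersurfaces. So suitable conjugates of $g_\tau$ and $g_j^\infty$ commute on $\Omega$.

A nontrivial permutation that commutes with a full cycle has no fixed point. Therefore $g_\tau$ moves every $W_\omega$, and its fixed space has dimension at most $N/2$. This gives $m_\tau\geq N/2$, contrary to Lemma \ref{lem:half}.

Hence $\cF'=\emptyset$, and the action on $\Omega$ factors through the abelian group $\pi_1((\C^*)^n)$. Being primitive, it is the regular action of a cyclic group of prime order. So $V_\beta$ is induced from the kernel of a character $x^\gamma$ with $\gamma\neq0$, and $V_\beta\otimes x^\gamma\simeq V_\beta$. Proposition \ref{prop:twist} gives $\gamma\in K(\beta)$.
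\end{proof}

\section{Galois groups}

We now combine the preceding sections. Throughout, $A$ is not a pyramid and the parameters are non-resonant.

\begin{theorem}\label{thm:main}
Suppose that $\C^*G$ contains a pseudo-reflection $r$, as is the case when $E_A$ has a simple factor. Suppose that $G^0$ is not abelian.
\begin{enumerate}
\item If $K(\beta)=0$, then
$$
S=\begin{cases}
SL_N&\text{if $N=2$ or $Z(\beta)$ is not symmetric,}\\
Sp_N&\text{if $N\geq3$, $Z(\beta)$ is symmetric and $\det r=1$,}\\
SO_N&\text{if $N\geq3$, $Z(\beta)$ is symmetric and $\det r\neq1$.}
\end{cases}
$$
\item If $K(\beta)\neq0$, then the reduced pair satisfies the same hypotheses. If $S'$ is its group, then $S$ is the product of $|K(\beta)|$ copies of $S'$, acting block diagonally.
\end{enumerate}
\end{theorem}

The rank decreases in (2), so finitely many reductions lead to (1).

\begin{proof}
By Corollary \ref{cor:join}, $A$ is not a join. Apply Proposition \ref{prop:structure} to $\C^*G$, obtaining $V_\beta=V_1\oplus\dots\oplus V_k$.

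(1) If $k>1$, then the transitive action of $\Gamma$ on the $V_i$ has a primitive quotient with at least two elements. Theorem \ref{thm:primitive} (a) would give $K(\beta)\neq0$. Hence $k=1$, and $S$ is $SL_N$, $Sp_N$ or $SO_N$. This settles $N=2$, so let $N\geq3$.

If $S\neq SL_N$, then $S$ preserves a bilinear form, unique up to scalars. Since $\Gamma$ normalizes $S$, it multiplies this form by a character. By \eqref{eq:dual} and Corollary \ref{cor:character}, we get $V_{-\beta}\otimes x^\gamma\simeq V_\beta$ for some $\gamma$. Conversely, such an isomorphism gives an $S$-invariant bilinear form, so that $S\neq SL_N$.

The map $s\mapsto-s$ carries $Z(\beta)$ to $Z(-\beta)$. By Proposition \ref{prop:twist}, such a $\gamma$ therefore exists if and only if $Z(\beta)$ is symmetric. Theorem \ref{thm:KM} distinguishes $Sp_N$ from $SO_N$.

(2) By Proposition \ref{prop:kummer}, $V_\beta$ is a direct sum of $|K(\beta)|$ subspaces permuted transitively by $\Gamma$. Up to scalars, the stabilizer of one of them acts on it through the monodromy group of the reduced pair. Each subspace is $S$-stable, hence a sum of some of the $V_i$, and the image of $S$ on it is conjugate to $S'$. Since $S=\prod_iS_i$, the description of $S$ follows, and $S'\neq1$.

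Finally, the subspaces have dimension at least $2$. So $r$ preserves them all and is a pseudo-reflection on one of them. This verifies the hypotheses for the reduced pair.
\end{proof}

For non-defective $A$ we may take $r=g_A$, whose determinant is given by \eqref{eq:det}. The hypothesis on $G^0$ can then usually be dropped.

\begin{proposition}\label{prop:nonabelian}
Let $A$ be non-defective, with $N>4$. If $K(\beta)=0$ and $h(\beta)+d/2\notin\Z$, then $G^0$ is not abelian.
\end{proposition}

\begin{proof}
By \eqref{eq:det}, $\det g_A\neq-1$. If a pseudo-reflection permutes the summands of a decomposition nontrivially, then it interchanges two lines and has determinant $-1$. So $g_A$ preserves the summands of every system of imprimitivity. By Theorem \ref{thm:primitive} (b), $\Gamma$ is a primitive linear group.

Suppose that $G^0$ is abelian. Its weight spaces are permuted by $\Gamma$, so it consists of scalars, and $\Gamma$ is finite modulo scalars. Then $g_A$ has finite order greater than $2$, and its conjugates generate a finite normal subgroup $\Gamma'$. This subgroup acts isotypically, because $\Gamma$ is primitive. As it contains a pseudo-reflection, it acts irreducibly. It is primitive, since its generators cannot move a summand.

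By the classification of Shephard and Todd \cite{ST}, a primitive finite reflection group containing a reflection of order greater than $2$ has rank at most $4$. This is a contradiction.
\end{proof}

The congruence cannot be omitted. For $d=2$ and $h(\beta)\in\Z$, the solutions are obtained from powers of the roots of a polynomial in one variable, and $G^0$ is abelian.

\begin{theorem}\label{thm:sums}
Suppose that $E_A$ has a simple factor and $N\neq1,2,4,8$. Let $\beta^{(1)},\dots,\beta^{(q)}$ be parameters with $K(\beta^{(i)})=0$ whose groups $S^{(i)}$ are nontrivial. The following are equivalent:
\begin{enumerate}
\item The group $S$ of $\bigoplus_iH_A(\beta^{(i)})$ is $\prod_iS^{(i)}$.
\item For $i\neq j$, no map $s\mapsto\gamma\pm s$ carries $Z(\beta^{(i)})$ to $Z(\beta^{(j)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) fails, then by \eqref{eq:dual} and Proposition \ref{prop:twist} two summands are isomorphic or dual as $S$-modules. So (1) fails.

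Suppose that (1) fails. The Lie algebras of the $S^{(i)}$ are simple, by Theorem \ref{thm:main} and because $N\neq4$. By the Goursat--Kolchin--Ribet lemma \cite[\S1.8]{Ka}, the image of the Lie algebra of $S$ in the sum of some two of them is the graph of an isomorphism. Since $N\neq8$, this isomorphism takes the standard representation to the standard representation or its dual.

Thus $V_{\beta^{(j)}}$ is isomorphic to one of $V_{\pm\beta^{(i)}}$ as an $S$-module. The line of intertwining operators is stable under $\pi_1(U)$, so the two local systems differ by a character. Corollary \ref{cor:character} and Proposition \ref{prop:twist} show that (2) fails.
\end{proof}

\section{Examples}

The parameters in these examples are non-resonant.

\begin{example}\label{ex:distinct}
Suppose that $E_A$ has a simple factor and that no two Gale vectors lie on the same ray. A map $s\mapsto\gamma\pm s$ preserving $Z(\beta)$ must preserve each divisor $\{s_j=0\}$, and this forces $\gamma=0$. Hence $K(\beta)=0$, and $Z(\beta)$ is symmetric exactly when $2\beta\in\Z^d$. So whenever $2\beta\notin\Z^d$, either $G^0$ is abelian or $S=SL_N$.

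The condition on the Gale vectors holds if no nonzero linear form vanishes on all columns but two. This is so for the product of simplices of dimensions $p,q\geq2$, which gives the Aomoto--Gel'fand system of rank $\binom{p+q}{p}$. Its toric variety is smooth, so the result applies although $A$ is dual defective for $p\neq q$.
\end{example}

\begin{example}
Let $A$ consist of the exponents of all monomials of degree $e\geq3$ in $d\geq2$ variables, with the lattice $\Z A$ in place of $\Z^d$. Then $A$ is non-defective, $N=e^{d-1}$, and $h(\beta)=(\beta_1+\dots+\beta_d)/e$. Non-resonance means that no $\beta_i$ is an integer.

Every edge contains at least four columns, so Example \ref{ex:distinct} applies. Suppose that $N>4$ and $h(\beta)+d/2\notin\Z$. Theorem \ref{thm:main} and Proposition \ref{prop:nonabelian} give
$$
S=\begin{cases}
Sp_N&\text{if all $\beta_i\in\frac12+\Z$ and $h(\beta)+\frac{d-1}2\in\Z$,}\\
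SL_N&\text{otherwise.}
\end{cases}
$$
\end{example}

\begin{example}
(cf.\ \cite{GK}.) Consider Lauricella's $F_C(a,b;c_1,\dots,c_m)$ with $m\geq2$. Here $A$ is non-defective, $d=m+2$ and $N=2^m$. On $X_\beta\simeq(\C/\Z)^m$ the arrangement consists of the $m+1$ pairs of parallel divisors
$$
s_i\in\{0,-c_i\}\quad(i=1,\dots,m),\qquad s_1+\dots+s_m\in\{-a,-b\}.
$$
Let $\nu$ be the number of the quantities $a-b,c_1,\dots,c_m$ that lie in $\frac12+\Z$, and put $\delta=c_1+\dots+c_m-a-b$. Then $h(\beta)\equiv\delta$ modulo $\Z$, and $K(\beta)=0$ if and only if $\nu\leq1$.

For $\nu=0$ the arrangement is symmetric exactly when $\delta\in\Z$, and for $\nu=1$ exactly when $2\delta\in\Z$. Let $\nu\leq1$ and let $G^0$ be non-abelian. In the symmetric case, $S=Sp_{2^m}$ if $\delta+(m+1)/2\in\Z$, and $S=SO_{2^m}$ otherwise. In the non-symmetric case, $S=SL_{2^m}$.

For $m=2$ and $\delta\in\Z$ we find $SO_4$. This agrees with Bailey's factorization of Appell's $F_4$ into two Gauss functions.
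\end{example}

\end{document}
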